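\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathfrak F}
\newcommand{\X}{\mathfrak X}
\newcommand{\bX}{\mathbf X}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Radicals and random elements in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a subgroup-closed Fitting class of finite soluble groups or, more generally, an intersection of products of classes of finite groups that are closed under subgroups, quotients and extensions. Given an element $x$ of a profinite group $G$, we prove that the set of those $y$ for which $x$ lies in the $\F$-radical of $\gen{x,y}$ has positive Haar measure if and only if $x$ lies in the $\F$-radical of an open subgroup of $G$. For the class of all soluble groups this is Lucchini's conjecture on solubilizers, whose proof was completed by Fulman, Garzoni and Guralnick. We deduce our result from a gap theorem for finite groups, with a constant that does not depend on the length of the products. In particular, if $x$ is any element of a finite soluble group, then with probability at least an absolute constant its normal closure in $\gen{x,y}$ has the same Fitting height as its normal closure in the whole group. We prove a similar statement for the nonsoluble length.
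\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group with normalized Haar measure $\mu$, and let $x\in G$. All subgroups are understood to be closed and generation is topological. The solubilizer of $x$ is the set of those $y\in G$ for which $\gen{x,y}$ is prosoluble. By a theorem of Guralnick, Kunyavski\u{\i}, Plotkin and Shalev \cite{GKPS}, it is the whole of $G$ exactly when $x$ lies in the prosoluble radical. Lucchini \cite{Lu} conjectured that it has positive measure exactly when $x$ centralizes all but finitely many non-abelian chief factors, that is, when $x$ lies in the prosoluble radical of an open subgroup. He reduced the conjecture to a statement on almost simple groups and dealt with the alternating groups. Fulman, Garzoni and Guralnick \cite{FGG} completed the proof.

The prosoluble radical is only one of many radicals. In this paper we ask whether one random element also detects the terms of the Fitting series, of the upper $p$-series, and so on. We show that it does, for the following family of classes.

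\begin{defn}
A non-empty class of finite groups is \emph{full} if it is closed under subgroups, quotients and extensions. For a sequence $\bX=(\X_1,\dots,\X_n)$ of full classes, with $n\geq1$, let $P(\bX)$ be the class of the groups $K$ having a normal series $K=K_0\geq\dots\geq K_n=1$ with $K_{i-1}/K_i\in\X_i$ for all $i$. A class is \emph{stratified} if it is the intersection of a (possibly infinite) family of classes $P(\bX)$.
\end{defn}

Every subgroup-closed Fitting class of finite soluble groups is stratified (Proposition \ref{fitting}). So are the classes of $\pi$-groups, of $p$-nilpotent groups and of $\pi$-separable groups of $\pi$-length at most $l$. If $\F$ is stratified, then $G$ has a largest normal pro-$\F$ subgroup, its \emph{$\F$-radical} $G_\F$, and $x\in G_\F$ if and only if $\gen{x^G}$ is pro-$\F$. We consider the set
$$\mathcal S^\F_G(x)=\{y\in G\mid x\in\gen{x,y}_\F\}.$$
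It is closed, since membership is decided in the finite quotients of $G$. When $\F$ is the class of soluble groups, it is the solubilizer of $x$. Our main result describes when it has positive measure.

\begin{thm}\label{main}
Let $\F$ be a stratified class, $G$ a profinite group and $x\in G$. Then $\mu(\mathcal S^\F_G(x))>0$ if and only if $x\in H_\F$ for some open subgroup $H$ of $G$. Moreover the boundary of $\mathcal S^\F_G(x)$ has measure zero.
\end{thm}

It matters that the condition is imposed on the normal closure of $x$ and not on $\gen{x,y}$. Indeed, in a Cartesian product of Frobenius groups with complements of order $p,p^2,p^3,\dots$, the $p$-elements form a closed set with positive measure and empty interior.

Theorem \ref{main} follows from a gap theorem for finite groups. Notice that a stratified class other than the class of all finite groups omits some alternating group.

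\begin{thm}\label{gap}
For every $k\geq5$ there exists $\eta_k>0$ with the following property. Let $\F$ be a stratified class with $\alt(k)\notin\F$, let $M$ be a normal subgroup of a finite group $G=\gen{x,y}M$, and suppose that $x\notin G_\F$. Then $x\notin\gen{x,z}_\F$ for at least $\eta_k|M|$ elements $z\in yM$.
\end{thm}

The dependence on $k$ cannot be removed, since a $3$-cycle and a random element of $\alt(k)$ generate a transitive group with probability at most $3/k$ (see \cite[Section 3]{Lu}). On the other hand, the single constant $\eta_5$ serves for all the subgroup-closed Fitting classes of soluble groups. Taking $M=G$ we obtain for example:

\begin{cor}
Let $x$ be an element of a finite soluble group $G$. For at least $\eta_5|G|$ elements $y\in G$, the group $\gen{x^{\gen y}}$ has the same Fitting height as $\gen{x^G}$. The same is true of the $p$-length, for any given prime $p$.
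\end{cor}

The nonsoluble length $\lambda(K)$ of a finite group $K$ is the least number of insoluble factors in a normal series of $K$ whose factors are soluble or direct products of non-abelian simple groups. It can increase on passing to a subgroup, so it is not covered by Theorem \ref{gap}. The method applies nevertheless.

\begin{thm}\label{length}
There exists $\eta>0$ such that, for every finite group $G$ and every $x\in G$, at least $\eta|G|$ elements $y\in G$ satisfy $\lambda(\gen{x^{\gen y}})\geq\lambda(\gen{x^G})$.
\end{thm}

For $x\notin G_\F$, the existence of one $y$ with $x\notin\gen{x,y}_\F$ was known for full classes \cite{GKPS}, for the nilpotent groups by the Baer--Suzuki theorem, and for the groups of Fitting height at most $h$ by work of G\'allego, Hauck, Kazarin, Mart\'inez-Pastor and P\'erez-Ramos \cite[Corollary 1.13]{GHKMP}. A gap for two random elements and a full class is due to Guralnick and Wilson \cite{GW}. Theorem \ref{length} strengthens the result of Fumagalli, Leinen and Puglisi \cite{FLP}, preceded by bounds of Detomi and Shumyatsky \cite{DS}, that the nonsoluble length of a finite group is attained by a $2$-generated subgroup.

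Insolubility is witnessed by one chief factor. Here we must follow a tower of chief factors of unbounded length and succeed at every level, so a constant probability of success at each level would not be enough. In Sections \ref{s2} and \ref{s3} we show that the probability of failure at one level is bounded away from $1$, and decays exponentially with the displacement of $x$ on the chief factor. In Section \ref{s4} we show that this displacement grows along a suitably chosen tower. We use the classification of the finite simple groups, and the results of \cite{Lu} and \cite{FGG} on almost simple groups are among our inputs. We do not obtain explicit values of $\eta_k$ and $\eta$, and we make no claim about classes that are not stratified.

\section{Characteristically simple normal subgroups}\label{s2}

In this section $N$ is a normal subgroup of a finite group $L=\gen{x,y}N$, and
$$H=\gen{x,yv},\quad\text{with $v\in N$ chosen uniformly at random.}$$
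Given a normal subgroup $\overline W$ of $L/N$, we say that $W\leq L$ \emph{covers} $\overline W$ if $WN/N=\overline W$. We want to show that a normal subgroup of $H$ covering $\overline W$ is likely to meet $N$. We begin with a familiar count (compare \cite[Section 3]{FGG}).

\begin{lemma}\label{count}
Let $\mathcal U$ be an $N$-conjugacy class of subgroups of $L$. The probability that $H$ normalizes some member of $\mathcal U$ is at most the proportion of the members of $\mathcal U$ that are normalized by $x$.
\end{lemma}

\begin{proof}
For $U\in\mathcal U$, the set $yN\cap N_L(U)$ is empty or a coset of $N_N(U)$. So $yv$ normalizes $U$ with probability at most $1/|\mathcal U|$.
\end{proof}

\begin{lemma}\label{abelian}
Suppose that $N$ is an elementary abelian $p$-group and $\overline W$ is a normal $p'$-subgroup of $L/N$, and let $V=[N,\overline W]$. The probability that $\overline W$ is covered by a normal $p'$-subgroup of $H$ is at most $1/|[V,x]|$.
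\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem, the $p'$-subgroups covering $\overline W$ form one $N$-class $\mathcal U$. Since $N=V\times C_N(\overline W)$, the group $V$ acts regularly on $\mathcal U$. If $x$ normalizes $U\in\mathcal U$ and $w\in V$, then $x$ normalizes $U^w$ only when $w^x=w$. As $|V:C_V(x)|=|[V,x]|$, we conclude by Lemma \ref{count}.
\end{proof}

For the non-abelian case we need some known results. We identify a non-abelian simple group $S$ with its group of inner automorphisms. By the classification, $\out(S)$ is soluble of derived length at most $3$, and $|\out(S)|\leq|S|/30$.

\begin{thm}\label{known}
Let $S$ be a finite non-abelian simple group.
\begin{enumerate}
\item \cite[Theorem 1.1]{MQR} Two independent random elements of two given cosets of $S$ in $\aut(S)$ generate a group containing $S$ with probability at least $53/90$.
\item \cite{Po} An automorphism of $S$ inverts at most $4|S|/15$ elements.
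\end{enumerate}
\end{thm}

\begin{thm}\cite[Theorem 2 and Corollary 3]{LS}\label{mindeg}
Let $X$ be a primitive permutation group of degree $d$ containing a non-trivial element that moves $e$ points.
\begin{enumerate}
\item If $e<d/3$, then $\alt(m)^r\leq X\leq\sym(m)\wr\sym(r)$ for some $m\geq5$ and $r\geq1$, in the product action on $r$-tuples of subsets of a fixed size.
\item If $X$ does not contain $\alt(d)$, then $e\geq2(\sqrt d-1)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{wreath}
There exist constants $C$ and $0<\theta<1$ with the following property. Let $N=\prod_{\omega\in\Omega}S_\omega$, with each $S_\omega$ isomorphic to a non-abelian simple group $S$. Suppose that $L\leq\aut(N)$ is transitive on $\Omega$ and that $x$ moves $u>0$ points of $\Omega$. Let $\overline W\neq1$ be a normal subgroup of $L/N$ contained in $\gen{x^L}N/N$. Then, with probability at least $\max\{1/18,\,1-C\theta^u\}$, every normal subgroup $W$ of $H$ covering $\overline W$ is such that $W\cap N$ projects onto each $S_\omega$.
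\end{prop}

\begin{proof}
Fix $\omega_0\in\Omega$ and a minimal normal subgroup $\overline U\leq\overline W$ of $L/N$. Let $|\Omega|-t$ be the number of cycles of $x$ on $\Omega$, so that $t\geq u/2\geq1$. We consider two events:
\begin{itemize}
\item[(a)] the stabilizer $H_{\omega_0}$ induces on $S_{\omega_0}$ a group containing $S_{\omega_0}$;
\item[(b)] $H$ has no normal subgroup $U$ covering $\overline U$ with $U\cap N=1$.
\end{itemize}
If (b) holds, then $W\cap N\neq1$ for every $W$ as in the statement. As $H$ is transitive, $W\cap N$ has a non-trivial projection on every $S_\omega$, and under (a) this projection is normal in $S_\omega$. So it suffices to bound the probability that (a) or (b) fails.

\smallskip
\noindent\textsc{The event} (a). Form a graph whose vertices are the cycles of $x$, with one edge for each $\omega\in\Omega$, joining the cycle of $\omega y^{-1}$ to that of $\omega$. It is connected, so $t+1$ edges lie outside a spanning tree. For each of these edges choose a closed path, based at the cycle of $\omega_0$, that uses this edge once and otherwise stays in the tree. After inserting powers of $x$ at the vertices, the path spells a word in $x$ and $yv$ fixing $\omega_0$. The automorphism of $S_{\omega_0}$ induced by this word involves the coordinate $v_\omega$ once for each use of the edge $\omega$. Hence, if we fix the coordinates belonging to the tree, these $t+1$ automorphisms are independent, and each is uniformly distributed in a coset of $S_{\omega_0}$. By Theorem \ref{known}(1), the event (a) fails with probability at most
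\begin{equation}\label{e1}
(37/90)^{\lfloor (t+1)/2\rfloor}.
\end{equation}

Now suppose that (a) holds and that $U$ violates (b). The group induced by $U_\omega$ on $S_\omega$ is normalized by $S_\omega$. So either it is trivial for all $\omega$, or it contains $S_\omega$ for all $\omega$.

\smallskip
\noindent\textsc{Case 1}: $U_\omega$ centralizes $S_\omega$. Since $U\neq1$, the orbits of $\overline U$ are blocks of size at least $2$, and $D=C_N(U)$ is a product of full diagonal subgroups, one for each block. If $\omega,\omega'$ are in the same block, then $U$ induces a unique isomorphism $S_\omega\to S_{\omega'}$, and $\overline U$ determines it up to an inner automorphism. Thus all the subgroups $D$ arising in this case are conjugate under $N$. Since $H$ normalizes $D$, Lemma \ref{count} reduces us to bounding the probability that $x$ normalizes $D^n$, for a fixed $D$ and a random $n\in N$.

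The factor of $D^n$ belonging to a block $B$ has the form $\{(s\iota_\omega)_{\omega\in B}\mid s\in S\}$, where the isomorphisms $\iota_\omega:S\to S_\omega$ are independent, and each is uniformly distributed in its class modulo inner automorphisms. If $x$ normalizes $D^n$, then
$$\alpha_\omega=\iota_\omega\,x\,\iota_{\omega x}^{-1}\in\aut(S)$$
is constant on each block. Let $\pi$ be a fixed-point-free permutation of $\Omega$ stabilizing each block, and let $\omega$ be moved by $x$. We claim that $\alpha_\omega=\alpha_{\omega\pi}$ with probability at most $4/15$.

If one of $\omega,\omega x$ lies outside $\{\omega\pi,\omega\pi x\}$, then the probability is at most $1/|S|$. Otherwise $x$ interchanges $\omega$ and $\omega\pi$. In this case, once $\iota_\omega$ is fixed, $g=\alpha_\omega\alpha_{\omega\pi}$ is determined, $\alpha_\omega$ is uniformly distributed in a coset of $S$, and we need $\alpha_\omega^2=g$. If $g\neq1$, the coset contains at most $|C_S(g)|\leq|S|/5$ solutions. If $g=1$ and $\alpha$ is a solution, then $\alpha s$ is a solution only if $\alpha$ inverts $s$, and Theorem \ref{known}(2) applies. This proves the claim.

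The event $\alpha_\omega=\alpha_{\omega\pi}$ depends only on the isomorphisms indexed by the set $\{\omega,\omega x,\omega\pi,\omega\pi x\}$. Each of these $u$ sets meets at most $12$ of the others, so at least $u/13$ of them are pairwise disjoint. Therefore Case 1 has probability at most
\begin{equation}\label{e2}
(4/15)^{\lceil u/13\rceil}.
\end{equation}

\smallskip
\noindent\textsc{Case 2}: $U_\omega$ induces a group containing $S_\omega$. Then $\overline U=T_1\times\dots\times T_r$, where the $T_j$ are conjugate non-abelian simple groups, and $\overline U$ is faithful on $\Omega$ because $\out(S)$ is soluble. Moreover $H\cap N\leq C_N(U)=1$, so $H$ is a self-normalizing complement to $N$ in $L$. Let $f$ be the number of the factors $S_\omega$ that $x$ normalizes but does not centralize. A complement contains only one element of $xN$. So, by Lemma \ref{count}, the probability that $H$ belongs to a given $N$-class of such complements is at most
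$$|C_N(x)|/|N|\leq|S|^{-t}5^{-f}.$$

We count the classes that can occur. Identifying $H$ with $L/N$ gives a homomorphism $\psi:(L/N)_{\omega_0}\to\aut(S_{\omega_0})$. As is well known, $\psi$ determines $H$ up to conjugacy in $N$. Indeed, suppose that $H'$ gives the same $\psi$, and let $h\in H$ and $h'\in H'$ be congruent modulo $N$ and send $\omega_0$ to $\omega$. Then $h^{-1}h'$ acts on $S_\omega$ as an element $n_\omega$ that depends only on $\omega$, and $(n_\omega)_\omega$ conjugates $H$ to $H'$. In turn $\psi$ is determined by its restriction $\varphi$ to the normal subgroup $\overline U_{\omega_0}$, because the image of $\varphi$ has trivial centralizer. Hence at most $|\out(S)|$ classes correspond to a given $\ker\varphi$.

Let $T$ be the product of the factors $T_j$ that move $\omega_0$. Then $\overline U_{\omega_0}$ is the direct product of $T_{\omega_0}$ and of the remaining $T_j$. Since the image of $\varphi$ is almost simple, $\varphi$ is non-trivial on exactly one of these direct factors.

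Suppose first that this factor is some $T_j$. Then for every $\omega$ there is a unique $j(\omega)$ such that $T_{j(\omega)}$ fixes $\omega$ and acts non-trivially on $S_\omega$. The map $\omega\mapsto j(\omega)$ is equivariant, hence surjective, and it determines $\ker\varphi$. As $\overline U$ is non-abelian and lies in the normal closure of $x$, we may number the factors once and for all so that $x$ does not centralize $T_1$. Take $\omega$ with $j(\omega)=1$. If $x$ centralized $S_\omega$, it would normalize $T_1$, and then centralize it since $T_1$ is faithful on $S_\omega$. So there are at most $u+f$ possibilities for $\omega$. Since $\omega$ determines the equivariant map, there are at most $u+f$ kernels of this kind.

Let $c$ be the number of kernels for which $\varphi$ is non-trivial on $T_{\omega_0}$. They correspond to distinct centralizers in $T_{\omega_0}$ of chief factors isomorphic to $S$, so $T_{\omega_0}$ has at least $c$ composition factors isomorphic to $S$. Notice that a subgroup of $\sym(m)$ has at most $(m-1)/4$ such factors, since $|S|$ has a prime divisor $q\geq5$ and the exponent of $q$ in $m!$ is at most $(m-1)/4$. We claim that $c\leq u^2+u$.

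Commutating $x$ with an element of $\overline U$, and then with an element of a simple factor, we find a non-trivial element of a simple factor that moves at most $4u$ points. By conjugacy, a given factor $T_j\leq T$ contains such an element $w$. The group $T$ is faithful on the orbit $\Delta=\omega_0T$, and the orbits of $T_j$ on $\Delta$ are isomorphic $T_j$-sets. Let $d$ be the degree of a non-trivial primitive quotient of this $T_j$-set, and let $e\geq3$ be the number of its points moved by $w$. Then
$$e\,|\Delta|/d\leq4u,\quad\text{and in particular } e\leq4u.$$
If $T_j$ does not act as $\alt(d)$, then $d\leq(e/2+1)^2$ by Theorem \ref{mindeg}(2), whence $|\Delta|\leq(2u+1)^2$. The same bound on $|\Delta|$ holds if $d\leq3u+3$, and it gives $c\leq u^2+u$. There remains the case $T_j=\alt(d)$ with $d>3u+3$. Here the stabilizer of $\omega_0$ in $T_j$ has index at most $4u/3<d-1$ in $\alt(d-1)$, so it equals $\alt(d-1)$ and is self-normalizing in $T_j$. Thus $T_{\omega_0}=\alt(d-1)\times T^*_{\omega_0}$, where $T=T_j\times T^*$. The group $T^*$ is faithful on the orbit $\omega_0T^*$, of size $|\Delta|/d\leq4u/3$. Hence $c\leq1+u/3$, and the claim is proved.

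Since $u\leq2t$, it follows that Case 2 has probability at most
\begin{equation}\label{e3}
\frac{(u^2+2u+f)\,|\out(S)|}{|S|^t\,5^f}\leq\frac{4t(t+1)}{30\cdot60^{t-1}}.
\end{equation}
The sum of the bounds \eqref{e1}, \eqref{e2} and \eqref{e3} decays exponentially with $u$, and it never exceeds $37/90+4/15+4/15=17/18$.
\end{proof}

\section{Almost simple groups}\label{s3}

Proposition \ref{wreath} says nothing when $x$ normalizes every simple factor. In that case we rely on the following results. The first is due to Fulman, Garzoni and Guralnick \cite[Theorem 1.1]{FGG}, the second to Burness, Guralnick and Harper (see \cite[Section 1]{FGG}), and the third to Lucchini \cite[Section 3]{Lu}.

\begin{thm}\label{inputs}
Let $S$ be a finite non-abelian simple group, let $a,b\in\aut(S)$ with $a\neq1$, and let $Q$ be the proportion of the elements $z\in bS$ with $S\leq\gen{a,z}$.
\begin{enumerate}
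\item If $S$ is of Lie type and sufficiently large, then $Q$ is at least a positive absolute constant.
\item $Q>0$ in all cases.
\item If $\delta<1$, $S=\alt(n)$ with $n>6$, and $a$ fixes at most $\delta n$ points, then $Q$ is at least a positive constant depending only on $\delta$.
\end{enumerate}
\end{thm}

For permutations of small support we adapt an argument from \cite[Section 3]{Lu}.

\begin{lemma}\label{almost}
For every $k\geq5$ there exists $\gamma_k>0$ such that, for $S,a,b$ as above and a random $z\in bS$, with probability at least $\gamma_k$ the group $\gen{a,z}$ contains $S$ or has a section isomorphic to $\alt(k)$.
\end{lemma}

\begin{proof}
By Theorem \ref{inputs} we may assume that $S=\alt(n)$ with $n$ large, and that $a$ moves fewer than $n/(2k)$ points. Say $1a=2$. For $n/2<\ell\leq n-2$, consider the permutations $z$ in which $1$ lies in a cycle of length $\ell$ and $2=1z^j$ with $(j,\ell)=1$. There are $\phi(\ell)(n-2)!$ of them, and half of them are even. Since $\sum_{\ell\leq n}\phi(\ell)\sim3n^2/\pi^2$, a random $z\in bS$ has this form, for some $\ell$, with probability tending to $9/(4\pi^2)$.

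For such a $z$, let $\Delta$ be the orbit of $\gen{a,z}$ containing $1$, and let $X$ be the primitive group induced on a system of maximal proper blocks of $\Delta$. A block containing $1$ and $2$ would be stabilized by $z^j$, and so would contain $\ell>|\Delta|/2$ points. Hence $a$ acts non-trivially on the blocks. As $|\Delta|>n/2$, it moves a proportion less than $1/k$ of them. So $X$ is as in Theorem \ref{mindeg}(1). In that action every non-trivial element moves a proportion at least $1/m$ of the points. Therefore $m>k$.
\end{proof}

\begin{cor}\label{fixed}
Let $N$, $L$ and $H$ be as in Proposition \ref{wreath}, but suppose that $x\neq1$ fixes every point of $\Omega$. With probability at least $\gamma_k$, either $\gen{x^H}$ has a section isomorphic to $\alt(k)$, or every non-trivial normal subgroup $W\leq\gen{x^H}$ of $H$ has $S$ as a composition factor.
\end{cor}

\begin{proof}
Choose $\omega$ such that $x$ does not centralize $S_\omega$. Since $y$ acts on $\Omega$ as a cycle, $(yv)^{|\Omega|}$ induces on $S_\omega$ a uniformly distributed element of a coset of $S_\omega$, and we can apply Lemma \ref{almost}. If $\alt(k)$ is a section of $H$, it is a section of $\gen{x^H}$, because $H/\gen{x^H}$ is cyclic. Suppose that $H_\omega$ induces a group containing $S_\omega$. The group $W$ normalizes every factor and, by transitivity, it acts non-trivially on $S_\omega$. The group that it induces is normalized by $S_\omega$, so it contains $S_\omega$.
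\end{proof}

\section{Critical groups}\label{s4}

All groups in this section are finite. For a full class $\X$, let $O^\X(K)$ be the smallest normal subgroup of $K$ with quotient in $\X$. It has no non-trivial quotient in $\X$. Given $\bX=(\X_1,\dots,\X_n)$, put
$$W_0(K)=K,\qquad W_i(K)=O^{\X_i}(W_{i-1}(K)).$$
The operators $W_i$ preserve inclusions and commute with epimorphisms, and $K\in P(\bX)$ if and only if $W_n(K)=1$. A \emph{contraction} of $\bX$ is a sequence obtained by replacing two consecutive terms $\X_i,\X_{i+1}$ with the full class of the groups whose composition factors lie in $\X_i\cup\X_{i+1}$. If $\bX'$ is a contraction of $\bX$, then $P(\bX)\subseteq P(\bX')$.

\begin{defn}
A group $K$ is \emph{$\bX$-critical} if $K\notin P(\bX)$ but $K\in P(\bX')$ for every contraction $\bX'$ of $\bX$. We then say that $K$ is critical of length $n$.
\end{defn}

A section of an $\bX$-critical group is $\bX$-critical as soon as it lies outside $P(\bX)$.

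\begin{lemma}\label{socle}
Let $K$ be an $\bX$-critical normal subgroup of $G$, and suppose that $N=W_n(K)$ is contained in every non-trivial normal subgroup of $G$. Let $W=W_{n-1}(K)$. Then the composition factors of $N$ are not in $\X_n$, and $C_W(N)\leq N$. If $n\geq2$, then $K/N$ is $(\X_1,\dots,\X_{n-1})$-critical.
\end{lemma}

\begin{proof}
The group $N$ is the unique minimal normal subgroup of $G$, so it is a power of a simple group $S$. Since $N=O^{\X_n}(W)$, we have $S\notin\X_n$. If $S$ is non-abelian, then $C_G(N)=1$. If $|S|=p$, then $W/N\in\X_n$ is a $p'$-group, so $C_W(N)=N\times O_{p'}(W)=N$.

Let $n\geq2$. If $W=N$, then also $S\notin\X_{n-1}$, and $K$ lies outside the class obtained by contracting the last two terms. So $W\neq N$, that is, $K/N\notin P(\X_1,\dots,\X_{n-1})$. Finally let $\mathbf Y$ be a contraction of $(\X_1,\dots,\X_{n-1})$, and let $R$ be the last term of the series of $K$ defined by $\mathbf Y$. Since $(\mathbf Y,\X_n)$ is a contraction of $\bX$, we have $R\in\X_n$. Thus $R$ is a normal subgroup of $G$ not containing $N$, and $R=1$.
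\end{proof}

Let $K$ be any $\bX$-critical normal subgroup of $G$. Passing to a smallest quotient of $G$ in which $W_n(K)$ survives, and applying Lemma \ref{socle} repeatedly, we obtain epimorphisms
$$G\to G_n\to G_{n-1}\to\dots\to G_1$$
with the following properties. The image $K_i$ of $K$ in $G_i$ is $(\X_1,\dots,\X_i)$-critical, the group $N_i=W_i(K_i)$ is the unique minimal normal subgroup of $G_i$, and $N_i$ has trivial image in $G_{i-1}$. We call this a \emph{tower} for $(G,K)$.

We write $F^*(K)$ for the generalized Fitting subgroup of $K$, and $h^*(K)$ for the length of the corresponding ascending series.

\begin{lemma}\label{height}
If $K$ has a critical quotient of length $n\geq2$, then $K/F^*(K)$ has a critical quotient of length $n-1$. Consequently a group $K$ with a critical quotient of length $n\geq 1$ satisfies $h^*(K)\geq n$.
\end{lemma}

\begin{proof}
We may assume that $G=K$ is as in Lemma \ref{socle}. If $N$ is non-abelian, then $F^*(K)=N$. If $N$ is abelian, then $F^*(K)$ centralizes $N$. In both cases $W\cap F^*(K)=N\neq W$. So $K/F^*(K)$ is a quotient of $K/N$ lying outside $P(\X_1,\dots,\X_{n-1})$.
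\end{proof}

The next result is what makes the failure probabilities along a tower summable.

\begin{prop}\label{rank}
There exists $n_0$ with the following property. Let $V$ be a finite vector space and let $X\leq\GL(V)$ be generated by a normal subset $\mathcal C$ such that $\dim[V,c]\leq d$ for all $c\in\mathcal C$. If $X$ has a critical quotient of length $n\geq n_0$, then $d\geq n$.
\end{prop}

\begin{proof}
Assume $n\geq6$. A tower for the critical quotient gives epimorphisms $X\to X_n\to\dots\to X_1$, where $X_i$ is critical with unique minimal normal subgroup $N_i=W_i(X_i)$. Call $g\in X$ \emph{small} if $\dim[V,g]\leq4d$. If $a,b\in X$ and $c\in\mathcal C$, then $[a,c]$ and $[[a,c],b]$ are small, being products of at most four elements of $\mathcal C\cup\mathcal C^{-1}$.

Let $i\geq5$. We claim that $N_i$ is generated by simple normal subgroups $E$ of $N_i$, each of which is generated by the images of at most two small elements of $W_i(X)$. If $N_i$ is abelian, then it is not central by Lemma \ref{socle}, so it is generated by the elements $[a,c]$ with $a\in N_i$ and $c\in\mathcal C$. Suppose that $N_i$ is non-abelian. It is not simple, since otherwise $h^*(X_i)\leq4$, against Lemma \ref{height}. So each simple factor $E$ of $N_i$ is moved by some $c\in\mathcal C$, and then $[[a,c],b]=[a^{-1},b]$ for $a,b\in E$. The claim follows because $E$ is $2$-generated and all its elements are commutators \cite{LOST}.

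For $B\leq W_5(X)$ put $D_5(B)=B$ and $D_i(B)=O^{\X_i}(D_{i-1}(B))$, so that $D_i(B)\leq W_i(X)$. For $5\leq i\leq n$ we construct a subgroup $B_i\leq W_5(X)$, generated by at most $2i$ small elements, such that $D_i(B_i)$ has non-trivial image in $X_i$. The claim provides $B_5$. Given $B_{i-1}$, let $D$ be the image of $D_{i-1}(B_{i-1})$ in $X_i$. It lies in $W_{i-1}(X_i)$ and not in $N_i$. By Lemma \ref{socle}, it fails to centralize one of the subgroups $E$. Let $B_i$ be generated by $B_{i-1}$ and by the small elements corresponding to $E$. The normal closure $A$ of $E$ in the image of $B_i$ is a direct power of $E$. The image of $D_{i-1}(B_i)$ meets $A$ in a normal subgroup of $A$ containing $[D,E]\neq1$. Thus this image has the composition factor $E\notin\X_i$, as required.

Let $B=B_n$. Its image in $X_n$ lies in $W_5(X_n)$ and outside $P(\X_6,\dots,\X_n)$, so it is critical of length $n-5$. By Lemma \ref{height}, $h^*(B)\geq n-5$. On the other hand, $B$ acts with abelian kernel on the space $[V,B]$, of dimension at most $8nd$. By \cite{Ne}, the derived length of a soluble linear group is at most logarithmic in the dimension. So the largest Fitting height $h$ of a soluble subgroup of $B$ satisfies $h=O(\log(8nd))$. Every soluble section of $B$ is a quotient of a soluble subgroup, and $\lambda(B)\leq h$ by a theorem of Khukhro and Shumyatsky \cite{KS}. Therefore
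$$n-5\leq h^*(B)\leq(h+1)h+h=O(\log^2(8nd)).$$
For large $n$ this forces $d\geq n$.
\end{proof}

We end this section by justifying an assertion made in the introduction.

\begin{prop}\label{fitting}
Every subgroup-closed Fitting class $\F$ of finite soluble groups is stratified.
\end{prop}

\begin{proof}
By a theorem of Bryce and Cossey \cite[Section XI.1]{DH}, $\F$ is a saturated formation. Let $F$ be its canonical local definition. Each $F(p)$ is either empty or again a subgroup-closed Fitting class of soluble groups \cite[IV.3.16]{DH}. In the first case $\F$ consists of $p'$-groups, and in the second $L/O_{p'}(L)\in F(p)$ for all $L\in\F$.

We show by induction on $|K|$, for all such classes $\F$ at once, that each $K\notin\F$ lies outside some $P(\bX)\supseteq\F$. We may assume that $K$ is soluble and that its proper quotients lie in $\F$. Then $K$ has a unique minimal normal subgroup $N$, a $p$-group say, and $K/N\notin F(p)$. Let $\X$ be the class of $p'$-groups. If $F(p)$ is empty, take $\bX=(\X)$. Otherwise, by induction, there is $\mathbf Y$ with $F(p)\subseteq P(\mathbf Y)$ and $K/N\notin P(\mathbf Y)$. Take $\bX=(\mathbf Y,\X)$. Then $\F\subseteq P(\bX)$, while $K\notin P(\bX)$ because $O_{p'}(K)=1$.
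\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{gap} and \ref{length}}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $K=\gen{x^G}\notin\F$. Choose $\bX$ of least length $n$ such that $\F\subseteq P(\bX)$ and $K\notin P(\bX)$. Then $K$ is $\bX$-critical. Fix a tower for $(G,K)$, and keep the same letters for elements and their images. For a random $z\in yM$, let $H_i$ be the image of $\gen{x,z}$ in $G_i$, and let $J_i=\gen{x^{H_i}}$. Let $\mathcal E_i$ be the event
$$W_i(J_i)\neq1\quad\text{or}\quad J_i\notin\F,$$
and let $\mathcal E_0$ be the certain event. Since $\F\subseteq P(\bX)$, the event $\mathcal E_n$ implies $x\notin\gen{x,z}_\F$. We will show that $\Pr(\mathcal E_i\mid\mathcal E_{i-1})$ is always at least $\min\{1/18,\gamma_k\}$, and that for $i\geq n_0+5$ it is at least $1-\max\{2^{1-i},C\theta^{i-4}\}$. The product over all $i\geq1$ of the better of these two bounds is a positive number $\eta_k$, and the theorem follows.

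If $M$ has trivial image in $G_i$, then $H_i=G_i$ and $\mathcal E_i$ holds. So assume that this image is non-trivial, and hence contains $N_i$. We fix the image of $z$ in $G_i/N_i$ in such a way that $\mathcal E_{i-1}$ holds. Then $z$ is uniformly distributed in a coset of $N_i$, and $L=H_iN_i$ is fixed. Put $W=W_{i-1}(J_i)$ and $\overline W=WN_i/N_i$. The group $\overline W$ is also fixed, and it lies in $\X_i$ since it is contained in $W_{i-1}(K_i)/N_i$. If $J_{i-1}\notin\F$, then $J_i\notin\F$. So for $i\geq2$ we may assume that $\overline W\neq1$. By Lemma \ref{socle}, $\mathcal E_i$ holds whenever $W$ and $N_i$ have a composition factor in common.

Suppose that $N_i$ is a $p$-group. If $\overline W=1$, then $i=1$ and $1\neq x\in N_1$, so $\mathcal E_1$ holds. Otherwise $\overline W$ is a non-trivial $p'$-group acting faithfully on $V=[N_i,\overline W]$. As $W\leq J_i$, we have $d=\dim[V,x]\geq1$. By Lemma \ref{abelian}, $\mathcal E_i$ fails with probability at most $2^{-d}\leq1/2$. For $i\geq2$, the image $X$ of $J_i$ in $\GL(V)$ is a section of $K_i/N_i$ with $W_{i-1}(X)\neq1$, so it is critical of length $i-1$. Proposition \ref{rank} gives $d\geq i-1$ when $i>n_0$.

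Suppose now that $N_i$ is a power of a non-abelian simple group $S$, so that $G_i\leq\aut(N_i)$. Choose an orbit $\Omega$ of $L$ on the simple factors, with product $N$, such that $\overline W$ has non-trivial image in $\out(N)$ if $i\geq2$, and such that $x$ does not centralize $N$ if $i=1$. We apply the results of Sections \ref{s2} and \ref{s3} to the image of $L$ in $\aut(N)$. Let $u$ be the number of points of $\Omega$ moved by $x$. If $u=0$, then $\mathcal E_i$ holds with probability at least $\gamma_k$, by Corollary \ref{fixed} and the hypothesis $\alt(k)\notin\F$. If $u>0$, then it holds with probability at least $\max\{1/18,1-C\theta^u\}$, by Proposition \ref{wreath}.

Finally let $i\geq n_0+5$. The image of $J_i$ in $\out(N)=\out(S)\wr\sym(\Omega)$ is critical of length $i-1$, and the base group has derived length at most $3$. By Lemma \ref{height}, the image of $J_i$ in $\sym(\Omega)$ has a critical quotient of length $i-4$. Proposition \ref{rank}, applied to the permutation module, gives $u\geq i-4$.
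\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\alt(k)\notin\F$ for some $k\geq5$. Write $\mathcal S=\mathcal S^\F_G(x)$. Let $\mathcal O$ be the union of the open subgroups $H$ of $G$ with $x\in H_\F$. Then $\mathcal O$ is open, and $\mathcal O\subseteq\mathcal S$ because $\F$ is closed under subgroups. Both assertions follow once we know that the closed set $\mathcal B=\mathcal S\setminus\mathcal O$ has measure zero.

Let $M$ be an open normal subgroup of $G$, let $y\in\mathcal B$ and put $H=\gen{x,y}M$. Since $y\notin\mathcal O$, we have $x\notin H_\F$. So $H$ has a finite quotient in which the image of $x$ lies outside the $\F$-radical. Theorem \ref{gap}, applied to this quotient, gives $\mu(\mathcal S\cap yM)\leq(1-\eta_k)\mu(yM)$. Summing over the cosets of $M$ that meet $\mathcal B$, we get
$$\mu(\mathcal B)\leq(1-\eta_k)\,\mu(\mathcal BM).$$
As $\mathcal B$ is closed, $\inf_M\mu(\mathcal BM)=\mu(\mathcal B)$. Hence $\mu(\mathcal B)=0$.
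\end{proof}

For Theorem \ref{length}, the role of Proposition \ref{rank} is played by a simpler fact.

\begin{lemma}\label{support}
If a finite permutation group $X$ is generated by elements that move at most $u$ points, then $\lambda(X)\leq u^2$.
\end{lemma}

\begin{proof}
The nonsoluble length of a subdirect product is the largest of the lengths of its factors, so we may assume that $X$ is transitive and non-trivial. A permutation group of degree $m$ has at most $m/2$ non-abelian composition factors, since each has order divisible by $4$. Take a system of maximal proper blocks. Some generator moves a block, so the blocks have size at most $u/2$, and the kernel of the action on the blocks has nonsoluble length at most $u/4$. By Theorem \ref{mindeg}(2), the group induced on the blocks is alternating or symmetric, or has degree at most $(u/2+1)^2\leq u^2$. Hence $\lambda(X)\leq u/4+u^2/2\leq u^2$.
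\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
For a finite group $K$, let $T_1(K)$ be the last term of the derived series. Let $T_{i+1}(K)=T_1(R)$, where $R$ is the smallest normal subgroup of $T_i(K)$ whose quotient is a direct product of non-abelian simple groups. These operators commute with epimorphisms, and $\lambda(K)\geq i$ if and only if $T_i(K)\neq1$.

Let $K=\gen{x^G}$ and $n=\lambda(K)\geq1$. Let $G_n$ be a smallest quotient of $G$ in which the image $K_n$ of $K$ satisfies $T_n(K_n)\neq1$. Then $N_n=T_n(K_n)$ is the unique minimal normal subgroup of $G_n$, and it is non-abelian. If $n\geq2$, then $T_{n-1}(K_n/N_n)\neq1$, so we can continue and obtain $G_n\to\dots\to G_1$, with non-abelian socles $N_i=T_i(K_i)$. For a random $y\in G$, let $H_i$ be the image of $\gen{x,y}$ in $G_i$, let $J_i=\gen{x^{H_i}}$, and let $\mathcal E_i$ be the event $T_i(J_i)\neq1$. As in the proof of Theorem \ref{gap}, Proposition \ref{wreath} and Corollary \ref{fixed} give $\Pr(\mathcal E_1)\geq\min\{1/18,\gamma_5\}$.

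Let $i\geq2$ and fix the image of $y$ in $G_i/N_i$ in such a way that $\mathcal E_{i-1}$ holds. The group $T_{i-1}(J_i)N_i/N_i$ is perfect and non-trivial. Since outer automorphism groups of simple groups are soluble, it acts non-trivially on some orbit $\Omega$ of $H_i$ on the simple factors of $N_i$. Let $N$ be the product of the factors in $\Omega$, and let $H$, $J$ and $W$ be the images of $H_i$, $J_i$ and $T_{i-1}(J_i)$ in $\aut(N)$. The group induced by $J$ on $\Omega$ has nonsoluble length at least $i-1$, so $x$ moves $u\geq\sqrt{i-1}$ points by Lemma \ref{support}.

Suppose that the conclusion of Proposition \ref{wreath} holds for $\overline W=WN/N$. Then $A=W\cap N$ is a direct product of non-abelian simple groups, and $C_N(A)=1$. If $T_i(J)=1$, then $W$ is a direct product of non-abelian simple groups modulo its soluble radical, whence $W=A\times C_W(A)$. But then $C_W(A)$ is a normal subgroup of $H$ that covers $\overline W$ and meets $N$ trivially, a contradiction. So $T_i(J)\neq1$, and
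$$\Pr(\mathcal E_i\mid\mathcal E_{i-1})\geq\max\{1/18,\,1-C\theta^{\sqrt{i-1}}\}.$$
The product of these numbers over all $i\geq2$ is positive, and this completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DS} E. Detomi and P. Shumyatsky, \emph{On the length of a finite group and of its $2$-generator subgroups}, arXiv:1501.03339.

\bibitem{DH} K. Doerk and T. Hawkes, \emph{Finite soluble groups}, de Gruyter, Berlin, 1992.

\bibitem{FGG} J. Fulman, D. Garzoni and R. M. Guralnick, \emph{Probabilistic generation of finite almost simple groups}, arXiv:2403.17291.

\bibitem{FLP} F. Fumagalli, F. Leinen and O. Puglisi, \emph{A reduction theorem for nonsolvable finite groups}, Israel J. Math. \textbf{232} (2019), 231--260.

\bibitem{GHKMP} M. P. G\'allego, P. Hauck, L. S. Kazarin, A. Mart\'inez-Pastor and M. D. P\'erez-Ramos, \emph{Products of finite connected subgroups}, arXiv:1912.07463.

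\bibitem{GKPS} R. Guralnick, B. Kunyavski\u{\i}, E. Plotkin and A. Shalev, \emph{Thompson-like characterizations of the solvable radical}, J. Algebra \textbf{300} (2006), 363--375.

\bibitem{GW} R. M. Guralnick and J. S. Wilson, \emph{The probability of generating a finite soluble group}, Proc. London Math. Soc. (3) \textbf{81} (2000), 405--427.

\bibitem{KS} E. I. Khukhro and P. Shumyatsky, \emph{Nonsoluble and non-$p$-soluble length of finite groups}, Israel J. Math. \textbf{207} (2015), 507--525.

\bibitem{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. \textbf{12} (2010), 939--1008.

\bibitem{LS} M. W. Liebeck and J. Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. (3) \textbf{63} (1991), 266--314.

\bibitem{Lu} A. Lucchini, \emph{Solubilizers in profinite groups}, J. Algebra \textbf{647} (2024), 619--632.

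\bibitem{MQR} N. E. Menezes, M. Quick and C. M. Roney-Dougal, \emph{The probability of generating a finite simple group}, Israel J. Math. \textbf{198} (2013), 371--392.

\bibitem{Ne} M. F. Newman, \emph{The soluble length of soluble linear groups}, Math. Z. \textbf{127} (1972), 59--70.

\bibitem{Po} W. M. Potter, \emph{Nonsolvable groups with an automorphism inverting many elements}, Arch. Math. (Basel) \textbf{50} (1988), 292--299.

\end{thebibliography}

\end{document}
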